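\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Nonsingular subvarieties of quadrics:\\
the Barth--Larsen theorem and its exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{defin}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}

\newcommand{\Q}[1]{\mathcal{Q}^{#1}}
\newcommand{\pn}[1]{\mathbb{P}^{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a nonsingular $n$-dimensional subvariety of a nonsingular complex
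quadric $\Q{N}$. We prove that $\pi_i(\Q{N},X)=0$ for $i\leq 2n-N+1$, the range
of Barth and Larsen for projective space, with exactly two kinds of exceptions:
the Segre varieties $\pn{1}\times\pn{n-1}$ with $n\geq 4$ even, and the spinor
tenfold. The vanishing was known for $i\leq 2n-N$. We also answer a question of
de Cataldo by showing that the scrolls over $K3$ surfaces on $\Q{5}$ form a single
irreducible family.
\end{abstract}

\section{INTRODUCTION}

The theorem of Barth and Larsen \cite{ba}, \cite{b-l}, \cite{lar} says that a
nonsingular $n$-fold $X\subseteq\pn{N}$ satisfies $\pi_i(\pn{N},X)=0$ for
$i\leq 2n-N+1$. On a quadric $\Q{N}$ the known range is one less, $i\leq 2n-N$.
This is what one obtains by regarding $X$ as a subvariety of $\pn{N+1}$. It is also
what is given by Sommese's theorem for homogeneous spaces \cite{so} and by Morse
theory on path spaces \cite{s-w}, \cite{k-w}.

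The missing degree cannot be recovered for all $X$, because
$\pn{1}\times\pn{3}$ lies on $\Q{6}$. Its absence is the reason why $\Q{6}$ needs
separate treatment in de Cataldo's classification of codimension two scrolls
\cite{dc1} and in the finiteness theorems of \cite{dc2} and \cite{f-o}.
Some partial results in the projective range are available. Arrondo and Caravantes
\cite{a-c} and Perrin \cite{pe} treat Picard groups and fundamental groups of
subvarieties of homogeneous spaces under numerical hypotheses. For $N$ odd,
Hartshorne's proof of Barth's theorem \cite{ha} carries over to $\Q{N}$ and gives
the statement for rational cohomology.

Here we determine exactly when the missing degree can be recovered; see Theorem
\ref{main}. The full homotopy theorem of Barth and Larsen holds for every
nonsingular subvariety of a quadric other than
\[
\pn{1}\times\pn{n-1}\subseteq\Q{2n-2}\quad (n\geq 4 \mbox{ even})
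\qquad\mbox{and}\qquad S_{10}\subseteq\Q{14},
\]
where $S_{10}$ is the spinor tenfold. It fails for each of these.

The proof has three steps. The first is Frankel's index estimate \cite{fr} for
geodesics joining two complex submanifolds, in the form used by Schoen and Wolfson
\cite{s-w}. On a quadric this estimate is weaker than on projective space only along
geodesics with isotropic direction. The second step removes those geodesics by moving
one of the submanifolds with a general element of the {\em complex} orthogonal group,
while the metric is kept fixed. This works unless every conormal covector of $X$ is
isotropic. The normal bundle need not be ample; for the role of ample normal bundles
in this setting see Goldstein \cite{go}. The third step classifies the remaining
varieties. They coincide with their own duals, and the theorems of Ein \cite{ein} and
of Ionescu and Russo \cite{i-r} identify them when the codimension is large enough.
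We exclude small codimension by showing that the Chern roots of the twisted conormal
bundle would be distinct roots of unity. For recent work on dual defective varieties,
which is not used here, see \cite{fe}.

For $N\leq 2n-2$ the theorem determines the Picard groups and the scrolls in every
codimension, and it bounds the degree of the subvarieties not of general type; see
Corollary \ref{pic}. It gives no such bound for $N=2n-1$, and it does not decide
Hartshorne's conjecture on complete intersections.

One question was left open by the classification in \cite{dc1}. That paper constructs
a family of degree $12$ scrolls over $K3$ surfaces on $\Q{5}$ and asks whether there
are others. Theorem \ref{k3} shows that there is only one family.

Section \ref{prel} recalls the results we use. Section \ref{bl} is devoted to
Theorem \ref{main}. Section \ref{scrolls}, which is independent of it, treats the
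$K3$ scrolls.

\smallskip\noindent
{\bf Notation and conventions.}
The ground field is $\mathbb{C}$ and varieties are irreducible. We put
$W=\mathbb{C}^{N+2}$ with $N\geq 3$, and
\[
B(u,v)=\sum u_iv_i,\qquad \langle u,v\rangle=B(u,\bar v).
\]
The quadric $\Q{N}\subseteq\pn{N+1}$ is the set of $B$-isotropic lines in $W$, and
$G=SO(W,B)$. The symbol $\perp$ refers to $B$. Throughout, $X\subseteq\Q{N}$ is a
nonsingular closed subvariety of dimension $n\geq 1$, codimension $c=N-n\geq 1$ and
degree $d$. Its hyperplane class is $L$, its normal bundle in $\Q{N}$ is $\cN$, and
$\hat T_x\subseteq W$ is the cone over its embedded tangent space at $x$. Relative
homotopy groups $\pi_i$ are taken for $i\geq 1$.

\section{PRELIMINARY MATERIAL}
\label{prel}

\subsection{Subvarieties of projective space}

\begin{fact}
\label{barth}
{\rm (Barth--Larsen; see \cite{laz}, \S3.2.) If $X\subseteq\pn{M}$ is a nonsingular
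$n$-fold, then $\pi_i(\pn{M},X)=0$ for $i\leq 2n-M+1$. Hence
$H^i(\pn{M},\zed)\simeq H^i(X,\zed)$ for $i\leq 2n-M$, and ${\rm Pic}(X)=\zed L$ if
$2n-M\geq 2$.

Since $\pi_i(\pn{N+1},\Q{N})=0$ for $i\leq N$, the exact sequence of a triple gives
$\pi_i(\Q{N},X)=0$ for $i\leq 2n-N$ whenever $X\subseteq\Q{N}$.}
\end{fact}

We write $Z^*$ for the dual of a subvariety $Z\subseteq\pn{M}$. The reflexivity theorem
says that $Z^{**}=Z$. The {\em defect} of $Z$ is $M-1-\dim Z^*$.

\begin{fact}
\label{defect}
{\rm Let $X\subsetneq\pn{M}$ be a nonsingular, nondegenerate $n$-fold of defect $k>0$.

\smallskip\noindent
a) (Landman, Ein; \cite{ein}, \S2.) One has $k\leq n-2$ and $n\equiv k \pmod 2$.
Moreover $X$ contains lines $\ell$ with $K_X\cdot\ell=-(n+k+2)/2$.

\smallskip\noindent
b) (Ein; \cite{ein}, Theorem 4.5.) If $\dim X^*=n\leq 2M/3$, then $X$ is the Segre
variety $\pn{1}\times\pn{n-1}\subseteq\pn{2n-1}$, the Grassmannian
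$G(2,5)\subseteq\pn{9}$, or the spinor tenfold $S_{10}\subseteq\pn{15}$.

\smallskip\noindent
c) (Ionescu--Russo; \cite{i-r}.) If ${\rm Pic}(X)=\zed L$, then $k\leq (n+2)/3$, with
equality if and only if $X$ is $S_{10}\subseteq\pn{15}$.}
\end{fact}

\subsection{Paths between two submanifolds}

Let $X$ and $X'$ be closed submanifolds of a compact connected Riemannian manifold.
Let $\Omega$ be the space of paths $\gamma$, defined on $[0,1]$, with $\gamma(0)\in X$
and $\gamma(1)\in X'$. We identify $X\cap X'$ with the set of constant paths in
$\Omega$. The other critical points of the energy $\frac12\int|\dot\gamma|^2$ are the
nonconstant geodesics orthogonal to $X$ at $\gamma(0)$ and to $X'$ at $\gamma(1)$.
We call them {\em common normals}.

At a common normal, the Hessian of the energy is defined on the vector fields $V$
along $\gamma$ with $V(0)$ tangent to $X$ and $V(1)$ tangent to $X'$. It is
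\begin{equation}
\label{hess}
\begin{split}
I(V)={}&\int_0^1\Big(|\nabla_{\dot\gamma}V|^2-
\big(R(V,\dot\gamma)\dot\gamma,V\big)\Big)dt\\
&+\big(\alpha'(V(1),V(1)),\dot\gamma(1)\big)
-\big(\alpha(V(0),V(0)),\dot\gamma(0)\big),
\end{split}
\end{equation}
where $(\ ,\ )$ is the metric and $\alpha$, $\alpha'$ are the second fundamental forms
of $X$, $X'$.

\begin{fact}
\label{morse}
{\rm (See \cite{mi}, \S22, and \cite{s-w}.) Assume that $X$ and $X'$ are transverse and
that every common normal has index at least $\lambda\geq 1$. Then $X\cap X'$ is not
empty. For $0\leq r<\lambda$, every map $(D^r,\partial D^r)\to(\Omega,X\cap X')$ is
homotopic, relative to $\partial D^r$, to a map into $X\cap X'$.}
\end{fact}

We recall why no nondegeneracy is needed. The paths of energy less than a given number
$a$ retract onto a finite dimensional manifold of broken geodesics. On this manifold the
energy is a smooth proper map to $[0,a)$, with the same critical points and indices. A
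minimum has index zero, so it is a constant path. Thus the minima form the manifold
$X\cap X'$, and \cite{mi}, Lemma 22.5, applies. One then lets $a$ go to infinity.

\subsection{The curvature of the quadric}

We give $\Q{N}$ the restriction of the Fubini--Study metric. This makes it a Hermitian
symmetric space. Represent a point of $\Q{N}$ by a unit vector $x\in W$. The tangent
space there is identified with
\[
\{v\in W \mid B(v,x)=\langle v,x\rangle=0\},
\]
a subspace stable under conjugation. A tangent vector $v$ is {\em isotropic} if
$B(v,v)=0$.

\begin{lm}
\label{curv}
Let $v\neq 0$ be a tangent vector. The holomorphic bisectional curvature of the pair
$(v,w)$ is positive for all $w\neq 0$ if and only if $v$ is not isotropic. The velocity
of a geodesic is either always isotropic or never isotropic.
\end{lm}

\pf
The second fundamental form of $\Q{N}$ in $\pn{N+1}$ at $x$ is
$(v,w)\mapsto -B(v,w)\bar x$. By the Gauss equation the bisectional curvature is, up to a
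positive factor,
\[
|v|^2|w|^2+|\langle v,w\rangle|^2-|B(v,w)|^2 .
\]
Now $B(v,w)=\langle w,\bar v\rangle$. By the Cauchy--Schwarz inequality the expression is
nonnegative. For $w\neq 0$ it vanishes exactly when $w$ is a multiple of $\bar v$ and
$\langle v,\bar v\rangle=B(v,v)=0$. This proves the first assertion. The second follows
because the curvature tensor and the complex structure are parallel.
\qed

Accordingly we speak of {\em isotropic geodesics}.

The holomorphic cotangent space at $x$ is $\mathbb{C}x\otimes(x^\perp/\mathbb{C}x)$.
A covector $x\otimes\xi$ is {\em isotropic} if $B(\xi,\xi)=0$. The metric identifies
the tangent vector $v$ with the covector $\langle\,\cdot\,,v\rangle=B(\,\cdot\,,\bar v)$.
Under this identification isotropic vectors correspond to isotropic covectors. The
vectors normal to $X$ correspond to its conormal covectors, which are the $x\otimes\xi$
with $\xi\in\hat T_x^\perp$.

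\begin{lm}
\label{orbit}
The nonzero isotropic covectors of $\Q{N}$ form a single $G$-orbit $\mathcal{C}$, of
complex dimension $2N-1$.
\end{lm}

\pf
They form a hypersurface in the complement of the zero section of the cotangent bundle.
Each of them is of the form $x\otimes\xi$, where $(x,\xi)$ is a basis of a totally
isotropic plane of $W$. By Witt's theorem the orthogonal group is transitive on such
pairs. Since $\dim W\geq 5$, there is a nonisotropic vector orthogonal to $x$ and $\xi$.
The reflection in this vector fixes the pair, so $G$ is transitive too.
\qed

\section{THE BARTH--LARSEN THEOREM ON QUADRICS}
\label{bl}

\subsection{Statement of the main result}

\begin{tm}
\label{main}
Let $X\subseteq\Q{N}$ be a nonsingular subvariety of dimension $n$. Then
\[
\pi_i(\Q{N},X)=0\qquad\mbox{for all }\ i\leq 2n-N+1,
\]
unless $X\subseteq\pn{N+1}$ is projectively equivalent to one of the following.

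\smallskip\noindent
{\rm A)} The Segre variety $\pn{1}\times\pn{n-1}$, with $n\geq 4$ even and $N=2n-2$.

\smallskip\noindent
{\rm B)} The spinor tenfold $S_{10}$, with $N=14$.

\smallskip\noindent
Each of these varieties lies on a nonsingular quadric, and for each of them
$\pi_{2n-N+1}(\Q{N},X)\simeq\zed$.
\end{tm}

\begin{defin}
{\rm We call $X$ {\em coisotropic} if all of its conormal covectors are isotropic.
Equivalently, $\hat T_x^\perp$ is totally isotropic for every $x\in X$.}
\end{defin}

\noindent{\em Proof of Theorem} \ref{main}.
The argument occupies the next three subsections. Proposition \ref{vanishing} gives the
vanishing when $X$ is not coisotropic. By Proposition \ref{classification}, a coisotropic
$X$ is as in A) or B), or else it is a linear space with $N=2n$. In the last case only
$\pi_1(\Q{N},X)$ is concerned. It is trivial because $X$ is connected and $\Q{N}$ is
simply connected. The last assertion is Proposition \ref{exceptions}.
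\qed

\begin{rmk}
{\rm Apart from A) and B), restriction is therefore an isomorphism
$H^i(\Q{N},\zed)\simeq H^i(X,\zed)$ for $i\leq 2n-N$. The range cannot be enlarged
further: a nonsingular hypersurface section $X$ of large degree has
$b_n(X)>b_n(\Q{N})$, and here $n=2n-N+1$.

The theorem can also be read in projective space. If a nonsingular $n$-fold
$X\subseteq\pn{M}$, $M\geq 4$, of codimension at least two lies on a nonsingular quadric
and is not as in A) or B), then $\pi_i(\pn{M},X)=0$ for $i\leq 2n-M+2$. This is one
degree beyond Fact \ref{barth}.}
\end{rmk}

\subsection{Subvarieties which are not coisotropic}

In this subsection $X$ and $X'$ are nonsingular subvarieties of $\Q{N}$ of dimensions
$n$ and $n'$. We put $\lambda=n+n'-N+1$ and assume that $\lambda\geq 1$.

The first lemma is the argument of Frankel and of Schoen and Wolfson, applied to a
single geodesic.

\begin{lm}
\label{index}
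A common normal $\gamma$ of $X$ and $X'$ which is not isotropic has index at least
$\lambda$.
\end{lm}

\pf
Parallel transport along $\gamma$ is complex linear and unitary. It carries
$T_{\gamma(0)}X$ into the Hermitian orthogonal complement of $\dot\gamma(1)$. This
complement has dimension $N-1$ and also contains $T_{\gamma(1)}X'$. Hence there is a
complex vector space $\mathcal{V}$ of dimension $n+n'-(N-1)=\lambda$ consisting of
parallel fields $V$ with $V(0)$ tangent to $X$ and $V(1)$ tangent to $X'$.

Let $J$ be the complex structure. For a complex submanifold one has
$\alpha(JV,JV)=-\alpha(V,V)$. So for $0\neq V\in\mathcal{V}$, formula (\ref{hess}) gives
\[
I(V)+I(JV)=-\int_0^1\Big(\big(R(V,\dot\gamma)\dot\gamma,V\big)+
\big(R(JV,\dot\gamma)\dot\gamma,JV\big)\Big)dt .
\]
The integrand is the bisectional curvature of $(\dot\gamma,V)$, so that
$I(V)+I(JV)<0$ by Lemma \ref{curv}.

Suppose that the index of $I$ on $\mathcal{V}$ is less than $\lambda$. Then $I\geq 0$ on
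a real subspace $\mathcal{U}\subseteq\mathcal{V}$ of real dimension greater than
$\lambda$. There is then a nonzero $V\in\mathcal{U}\cap J\mathcal{U}$, and
$I(V)+I(JV)\geq 0$, a contradiction.
\qed

\begin{lm}
\label{moving}
Assume that neither $X$ nor $X'$ is coisotropic. Then, for $g\in G$ outside a set of
measure zero, $X$ and $gX'$ are transverse and have no isotropic common normal.
\end{lm}

\pf
Transversality for general $g$ is Kleiman's theorem \cite{kl}.

Let $\Lambda,\Lambda'\subseteq\mathcal{C}$ be the sets of nonzero isotropic conormal
covectors of $X$ and $X'$. The total space of the conormal bundle of $X$ is irreducible
of dimension $N$, and by hypothesis not all of its points are isotropic. Thus $\Lambda$
is an algebraic set of complex dimension at most $N-1$. The same holds for $\Lambda'$.

Identify vectors with covectors by means of the metric. By Lemma \ref{curv}, the geodesic
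flow at time one restricts to a diffeomorphism $\Phi$ of $\mathcal{C}$. The set of nonzero
isotropic conormal covectors of $gX'$ is $g\Lambda'$. This is true for every $g\in G$,
whether or not it is an isometry, because the set is defined without the metric.
Therefore $X$ and $gX'$ have an isotropic common normal only if $g$ lies in the projection
to $G$ of
\[
\Gamma=\{(g,a,a')\in G\times\Lambda\times\Lambda' \mid \Phi(a)=ga'\}.
\]

Partition $\Lambda$ and $\Lambda'$ into finitely many complex manifolds. By Lemma
\ref{orbit}, for each pair of strata the map $(g,a,a')\mapsto(\Phi(a),ga')$ is transverse
to the diagonal of $\mathcal{C}\times\mathcal{C}$. So $\Gamma$ is a finite union of
manifolds of real dimension at most
\[
\dim_{\mathbb{R}}G+2(N-1)+2(N-1)-2(2N-1)=\dim_{\mathbb{R}}G-2 .
\]
Its projection to $G$ has measure zero.
\qed

\begin{pr}
\label{pairs}
Assume that neither $X$ nor $X'$ is coisotropic. For $g\in G$ outside a set of measure
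zero, $X\cap gX'$ is not empty and the map
\[
\pi_i(X,X\cap gX')\longrightarrow\pi_i(\Q{N},gX')
\]
is surjective for $i\leq\lambda$, at any base point of $X\cap gX'$.
\end{pr}

\pf
Take $g$ as in Lemma \ref{moving} and put $Z=X\cap gX'$. By Lemma \ref{index}, Fact
\ref{morse} applies to the space $\Omega$ of paths from $X$ to $gX'$. In particular $Z$ is
not empty. Fix $z\in Z$.

An element of $\pi_i(\Q{N},gX',z)$ is represented by a family of paths $\gamma_s$,
$s\in D^{i-1}$, from $z$ to $gX'$, with $\gamma_s$ constant for $s\in\partial D^{i-1}$.
Since $z\in X$, this is a family in $\Omega$. As $i-1<\lambda$, there is a homotopy
$\gamma_{s,u}\in\Omega$, $0\leq u\leq 1$, relative to $\partial D^{i-1}$, such that
$\gamma_{s,0}=\gamma_s$ and each $\gamma_{s,1}$ is a constant path in $Z$.

Put $\beta_s(u)=\gamma_{s,u}(0)$. The $\beta_s$ are paths in $X$ from $z$ to $Z$, constant
for $s\in\partial D^{i-1}$. They define an element of $\pi_i(X,Z,z)$. Now consider the
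path which follows $\beta_s$ up to time $u$ and then follows $\gamma_{s,u}$. As $u$ varies,
these paths give a homotopy between the families $(\gamma_s)$ and $(\beta_s)$, through
families of paths from $z$ to $gX'$ which are constant over $\partial D^{i-1}$.
\qed

\begin{pr}
\label{vanishing}
If $X$ is not coisotropic, then $\pi_i(\Q{N},X)=0$ for $i\leq 2n-N+1$.
\end{pr}

\pf
We may assume that $2n\geq N$. Let $U$ be an open tubular neighborhood of $X$. The
elements $g\in G$ with $X\subseteq gU$ form a neighborhood of the identity. So one of them
satisfies the conclusion of Proposition \ref{pairs} with $X'=X$. The surjection given by
that proposition factors through $\pi_i(gU,gX)=0$. Hence $\pi_i(\Q{N},gX)=0$ for
$i\leq 2n-N+1$. Finally, $g$ is a homeomorphism from $(\Q{N},X)$ to $(\Q{N},gX)$.
\qed

\subsection{Coisotropic subvarieties}

We use $B$ to identify $\pn{N+1}$ with its dual space. The dual of a subvariety $Z$ is
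then the closure of the union of the projective spaces defined by the $\hat T_z^\perp$,
where $z$ runs over the nonsingular points of $Z$.

\begin{lm}
\label{selfdual}
If $X$ is coisotropic, then $X^*=X$. Either $X$ is linear and $N=2n$, or $X$ is
nondegenerate of defect $c$ and $n=c+2j$ for an integer $j\geq 1$.
\end{lm}

\pf
If $Z\subseteq\Q{N}$, then $\hat T_z\subseteq z^\perp$, so that $Z\subseteq Z^*$. To say
that $X$ is coisotropic is to say that $X^*\subseteq\Q{N}$. We may therefore apply the
previous inclusion to both $X$ and $X^*$, and we get
\[
X\subseteq X^*\subseteq X^{**}=X .
\]
If $X$ is linear, then $\dim X^*=N-n$, so $N=2n$.

Suppose that $X$ is not linear. If it were contained in a hyperplane, then $X^*$ would be
a cone. This is impossible, since a nonsingular cone is linear. The defect of $X$ is
$N-n=c>0$, and Fact \ref{defect}.a gives the last assertion.
\qed

The next lemma excludes small codimension. Factorizations of Chern polynomials of the kind
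used in its proof are a familiar device in the theory of uniform bundles; compare
\cite{o-s-s}, \S I.3.

\begin{lm}
\label{cyclotomic}
Let $X$ be coisotropic and not linear, with $n=c+2j$ and $j\geq 2$. Then $c\geq j+1$.
\end{lm}

\pf
Assume that $c\leq j$. We work in $H^*(X,\mathbb{Q})$.

We first check that each $c_i(\cN)$ is a multiple of $L^i$. For $i\leq c-1$ this follows
from Fact \ref{barth}, since $2i\leq 2j-2$ and $2n-(N+1)=2j-1$. For $i=c$, note that
$2c<N$. Hence $H^{2c}(\Q{N},\mathbb{Q})$ is spanned by the $c$-th power of the hyperplane
class, and the self intersection formula gives
\begin{equation}
\label{self}
c_c(\cN)=\frac{d}{2}L^c .
\end{equation}

Let $\cK\subseteq W\otimes\cO_X$ be the subbundle of rank $c+1$ with fibers
$\hat T_x^\perp$. There is an exact sequence
\[
0\to\cO_X(-1)\to\cK\to\cN^\vee(1)\to 0 .
\]
The total Chern class of $\cK$ is thus $f(L)$ for a polynomial $f\in\mathbb{Q}[t]$ with
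\[
\deg f\leq c+1,\qquad f(0)=1,\qquad f(1)=0 .
\]
By adjunction $c_1(\cK)=-K_X-(n+1)L$. Evaluating on the lines of Fact \ref{defect}.a, we
see that the coefficient of $t$ in $f$ is $(n+c+2)/2-(n+1)=-j$.

Let $\rho:P\to X$ be the bundle of lines in $\cK$. Let $\zeta$ be the pull back of the
hyperplane class by the natural morphism $P\to\pn{N+1}$. The image of this morphism is
$X^*$, which has dimension $n$. So $\zeta^m=0$ for $m>n$. The Segre classes
$\rho_*(\zeta^{c+i})$ of $\cK$ therefore vanish for $i>n-c=2j$. The total Segre class is
$f(L)^{-1}$, and $L^i\neq 0$ for $i\leq n$. It follows that the power series $1/f(t)$ has
no terms of degrees $2j+1,\ldots,n$.

Let $q(t)$ be the sum of its terms of degree at most $2j$. Then $fq\equiv 1$ modulo
$t^{n+1}$. Moreover $\deg (fq)\leq c+1+2j=n+1$, and $fq$ vanishes at $t=1$. Hence
\[
f(t)\,q(t)=1-t^{n+1},\qquad \deg f=c+1 .
\]

We conclude that $f(t)=\prod_{\omega\in\Sigma}(1-\omega t)$, where $\Sigma$ is a set of
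$c+1$ distinct roots of unity. The set $\Sigma$ contains $1$, it is stable under the Galois
group over $\mathbb{Q}$, and its elements add up to $j$. For $m\geq 2$ the $\varphi(m)$
primitive $m$-th roots of unity add up to $\mu(m)\leq\varphi(m)/2$, where $\mu$ is the
M\"obius function. Therefore
\[
j\leq 1+\frac{c}{2}.
\]
Together with $c\leq j$ and $j\geq 2$, this forces $c=j=2$ and $n=6$. But then $f$ is a
cubic factor of $1-t^7$, whose irreducible factors over $\mathbb{Q}$ have degrees $1$ and
$6$. This is a contradiction.
\qed

\begin{pr}
\label{classification}
A coisotropic $X\subseteq\Q{N}$ is either a linear space with $N=2n$, or one of the
varieties {\rm A)} and {\rm B)} of Theorem {\rm \ref{main}}.
\end{pr}

\pf
Assume that $X$ is not linear. By Lemma \ref{selfdual}, $X\subseteq\pn{N+1}$ is
nondegenerate, $\dim X^*=n$, the defect is $c$, and $n=c+2j$ with $j\geq 1$.

Let $j=1$. Then $n\geq 3$ and $N+1=2n-1$, so that Fact \ref{defect}.b applies. The only
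variety in that list which spans a $\pn{2n-1}$ is $\pn{1}\times\pn{n-1}$. Its fibers over
$\pn{1}$ are pairwise disjoint, and they define maximal isotropic subspaces of
$W=\mathbb{C}^{2n}$ of the same family. Two such subspaces meet in a dimension congruent
to $n$ modulo $2$. Hence $n$ is even, and we are in case A).

Let $j\geq 2$. Then $2n-(N+1)=2j-1\geq 3$, so ${\rm Pic}(X)=\zed L$ by Fact \ref{barth}.
Fact \ref{defect}.c gives $3c\leq n+2$, that is, $c\leq j+1$. By Lemma \ref{cyclotomic}
equality holds. Hence $X$ is $S_{10}\subseteq\pn{15}$, and we are in case B).
\qed

\subsection{The exceptions}

\begin{pr}
\label{exceptions}
The varieties {\rm A)} and {\rm B)} lie on nonsingular quadrics. For any such quadric,
$\pi_{2n-N+1}(\Q{N},X)\simeq\zed$.
\end{pr}

\pf
In case A), choose symplectic forms on $\mathbb{C}^2$ and $\mathbb{C}^n$. Their tensor
product is a nondegenerate symmetric form on $\mathbb{C}^2\otimes\mathbb{C}^n$, and all
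decomposable tensors are isotropic for it.

In case B), recall that $S_{10}$ is the variety of pure spinors in a half-spin
representation $S^+$ of ${\rm Spin}(10)$. The quadrics containing it are given by the
Clifford multiplications $S^+\to S^-=(S^+)^\vee$ by the vectors of $\mathbb{C}^{10}$.
Multiplication by a nonisotropic vector is invertible, so the corresponding quadric is
nonsingular.

Put $2j=2n-N$, so that $j=1$ in case A) and $j=3$ in case B). In both cases $X$ is simply
connected and $H_{2j}(X,\zed)\simeq\zed^2$. For $S_{10}$, the two Schubert cells of
dimension three correspond to the strict partitions $(3)$ and $(2,1)$. On the other hand
$H_{2j}(\Q{N},\zed)\simeq\zed$ and $H_{2j+1}(\Q{N},\zed)=0$. By Fact \ref{barth} the pair
$(\Q{N},X)$ is $2j$-connected. The Hurewicz theorem now identifies $\pi_{2j+1}(\Q{N},X)$
with the kernel of the surjection $H_{2j}(X,\zed)\to H_{2j}(\Q{N},\zed)$. This kernel is
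$\zed$.
\qed

\subsection{Picard groups, scrolls and finiteness}

Part c) of the next corollary is proved in \cite{dc2} for $N\leq 2n-3$, following Schneider
\cite{sc}, and our deduction from a) is the same as the one given there. Finiteness for
fourfolds on $\Q{6}$ is due to Fania and Ottaviani \cite{f-o}. For scrolls on $\Q{6}$,
part b) is in \cite{dc1}.

\begin{cor}
\label{pic}
Let $X\subseteq\Q{N}$ be a nonsingular $n$-fold with $N\leq 2n-2$.

\smallskip\noindent
{\rm a)} ${\rm Pic}(X)=\zed L$, unless $X$ is as in {\rm A)}.

\smallskip\noindent
{\rm b)} If $X$ has a morphism onto a variety $Y$ with $0<\dim Y<n$, for example if $X$ is
a scroll over such a $Y$, then $X$ is as in {\rm A)}.

\smallskip\noindent
{\rm c)} If $X$ is not of general type, then $d\leq 2N^{c}$. In particular there are only
finitely many families of such subvarieties of $\Q{N}$.
\end{cor}

\pf
If $X$ is not as in A), then $(\Q{N},X)$ is $3$-connected. This follows from Theorem
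\ref{main}, and from Fact \ref{barth} in case B). So $H^1(X,\zed)=0$ and
$H^2(X,\zed)=\zed L$. This gives a), and b) follows from a).

In case A) the degree is $n$, so c) holds. In the other cases $c_1(\cN)=aL$ and
$K_X=(a-N)L$, so that $a\leq N$ if $X$ is not of general type. The bundle $\cN$ is globally
generated. Hence $a\geq 0$ and $c_c(\cN)L^{n-c}\leq c_1(\cN)^cL^{n-c}$; see \cite{fu},
Example 12.1.7. Since $2c<N$, formula (\ref{self}) holds, and it gives
$d/2\leq a^c\leq N^c$.
\qed

\section{THE $K3$ SCROLLS ON $\Q{5}$}
\label{scrolls}

\subsection{The statement}

Following \cite{dc1}, a nonsingular threefold $X\subseteq\Q{5}$ is of {\em Type} O) if it
has degree $12$ and is a scroll over a minimal $K3$ surface. It is the only type of scroll
in \cite{dc1}, Theorem 4.1.2, whose families were not determined there.

\begin{fact}
\label{typeO}
{\rm (See \cite{dc1}, Theorem 4.4.5, Propositions 4.4.6 and 4.4.8, and their proofs.)

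\smallskip\noindent
a) If $X$ is of Type O), then $(X,L)=(\mathbb{P}(\cE),\cO(1))$, where $\cE$ is an ample
rank two bundle on a $K3$ surface $Y$ and $\mathbb{P}(\cE)$ parametrizes rank one quotients.
With $h=c_1(\cE)$ one has $h^2=18$ and $c_2(\cE)=6$. The embedding $X\subseteq\pn{6}$ is
nondegenerate and linearly normal, and $H^i(\cO_X(t))=0$ for $i,t\geq 1$.

\smallskip\noindent
b) A nonsingular threefold of degree $12$ on $\Q{5}$ with $(K_X+2L)^3=0$ and
$(K_X+2L)^2L\neq 0$ is of Type O). So these threefolds form an open subset $\mathfrak{H}$
of the Hilbert scheme of $\Q{5}$.

\smallskip\noindent
c) The degeneracy loci of general maps $\mathcal{F}^\vee\to\cO_{\Q{5}}(2)^3$, with
$\mathcal{F}$ a Cayley bundle, form a unirational family of threefolds of Type O). For them
$\cI_{X,\Q{5}}(3)$ is globally generated and $H^1(\cI_{X,\Q{5}}(3))=0$. Every $X$ of Type O)
with $\cI_{X,\Q{5}}(3)$ globally generated is a degeneracy locus of such a map.}
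\end{fact}

\begin{tm}
\label{k3}
$\mathfrak{H}$ is irreducible of dimension $40$. The family of Fact {\rm \ref{typeO}.c} is
dense in it.
\end{tm}

\subsection{The proof}

Let $X$ be of Type O) and let $p:X\to Y$ be the projection. We omit $p^*$ on divisor
classes. Thus $K_X=-2L+h$ and $\cT_{X/Y}=\cO_X(2L-h)$.

\begin{lm}
\label{onequadric}
$\Q{5}$ is the only quadric of $\pn{6}$ containing $X$.
\end{lm}

\pf
Since $\det\cN=\cO_X(3L+h)$, we have $\cN^\vee(2L)\simeq\cN(-L-h)$. We first show that this
bundle has no sections.

The sheaf $p^*\cT_Y(-L-h)$ has no cohomology, because it is a sum of copies of $\cO(-1)$ on
each fiber of $p$. Next, $H^1(\cT_{X/Y}(-L-h))=H^1(Y,\cE(-2h))$. This is dual to
$H^1(Y,\cE(h))=H^1(X,K_X+3L)$, which vanishes by Kodaira's theorem. Hence
$H^1(\cT_X(-L-h))=0$. By the Euler sequence and Kodaira's theorem,
$\cT_{\pn{6}|X}(-L-h)$ has no sections, so its subbundle $\cT_{\Q{5}|X}(-L-h)$ has none
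either. The normal bundle sequence now gives $H^0(\cN(-L-h))=0$.

Write the equation of a quadric containing $X$ as $B(Ax,x)=0$, with $A$ a symmetric
matrix. By what we have just shown, its restriction to $\Q{5}$ vanishes to order two along
$X$. This means that every point of $X$ is an eigenvector of $A$. As $X$ is irreducible and
nondegenerate, $A$ is a scalar.
\qed

The rigidity argument in the next proof is Mukai's \cite{mu}.

\begin{lm}
\label{rigid}
The class $h$ is primitive, and $\cE$ is determined up to isomorphism by $(Y,h)$.
\end{lm}

\pf
We first show that $\cE$ is slope stable with respect to $h$. Otherwise there is a nonzero
map $\cO_Y(D)\to\cE$ with $D\cdot h\geq 9$. It defines a divisor in $|L-D|$ of degree
$L^2(L-D)=12-D\cdot h\leq 3$. This divisor has a component birational to $Y$. That is
impossible, since surfaces of degree at most three are birationally ruled.

Let $\cE'$ be another stable rank two bundle with the same determinant and the same $c_2$.
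Riemann--Roch gives $\chi(\cE^\vee\otimes\cE')=8+18-24=2$. By Serre duality there is a
nonzero map $\cE\to\cE'$ or a nonzero map $\cE'\to\cE$. By stability it is an isomorphism.

If $h$ is not primitive, then $h=3h_0$ with $h_0$ ample and $h_0^2=2$. Riemann--Roch gives
$\chi(\cE(-h_0))=3$. Moreover $h^2(\cE(-h_0))=h^0(\cE(-2h_0))=0$ by stability. So we can
choose independent sections $a_1,a_2$ of $\cO_X(h_0)$ and independent sections $b_1,b_2$ of
$\cO_X(L-h_0)$. By linear normality the products $l_{rs}=a_rb_s$ are linear forms. The
quadratic form $l_{11}l_{22}-l_{12}l_{21}$ vanishes on $X$ and has rank at most four. It is
not zero, because $l_{11}$ is proportional to neither $l_{12}$ nor $l_{21}$. This
contradicts Lemma \ref{onequadric}.
\qed

\begin{lm}
\label{forty}
Every irreducible component of $\mathfrak{H}$ has dimension at least $40$.
\end{lm}

\pf
Every component through $X$ has dimension at least $h^0(\cN)-h^1(\cN)$. We use the Euler
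sequence and the exact sequences
\[
0\to\cT_{\Q{5}|X}\to\cT_{\pn{6}|X}\to\cO_X(2)\to 0,\qquad
0\to\cT_X\to\cT_{\Q{5}|X}\to\cN\to 0 .
\]
We have $\chi(\cT_{\pn{6}|X})=7\cdot 7-2=47$ and $\chi(\cO_X(2))=\chi(S^2\cE)=27$. Also
\[
\chi(\cT_X)=\chi(S^2\cE(-h))+\chi(\cT_Y)=0-20 .
\]
Hence $\chi(\cN)=47-27+20=40$.

Since $H^2(\cO_X(1))=H^3(\cO_X)=0$, we have $H^2(\cT_{\pn{6}|X})=0$. Since
$H^1(\cO_X(2))=0$, it follows that $H^2(\cT_{\Q{5}|X})=0$. Finally $H^3(\cT_X)=0$, because
$R^1p_*\cT_X=0$ and $\dim Y=2$. So $H^2(\cN)=0$, and
$h^0(\cN)-h^1(\cN)=40+h^3(\cN)\geq 40$.
\qed

\noindent{\em Proof of Theorem} \ref{k3}.
Give $\mathfrak{H}$ its reduced structure. Let $\mathfrak{F}$ be the coarse moduli space of
$K3$ surfaces with a primitive polarization of degree $18$. It is irreducible of dimension
$19$; see \cite{hu}, Chapter 6.

The pair $(Y,h)$ is recovered from the section ring of $K_X+2L=p^*h$. The positive multiples
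of this divisor have no higher cohomology, so the construction works in families. By Lemma
\ref{rigid} it defines a morphism $m:\mathfrak{H}\to\mathfrak{F}$.

Suppose that $m(X)=m(X')$. By Lemma \ref{rigid} the polarized varieties $(X,L)$ and
$(X',L')$ are isomorphic. By linear normality a projectivity of $\pn{6}$ takes $X$ to $X'$.
By Lemma \ref{onequadric} it preserves $\Q{5}$. Thus each nonempty fiber of $m$ is a single
orbit of ${\rm Aut}(\Q{5})=SO(7)$, a connected group of dimension $21$. Lemma \ref{forty}
now shows that every component of $\mathfrak{H}$ has dimension $40=19+21$ and dominates
$\mathfrak{F}$.

Suppose that $\mathfrak{H}_1$ and $\mathfrak{H}_2$ are distinct components. Both are
invariant under $SO(7)$. So the images of $\mathfrak{H}_1\setminus\mathfrak{H}_2$ and
$\mathfrak{H}_2\setminus\mathfrak{H}_1$ are disjoint. They are also dense constructible
subsets of the irreducible variety $\mathfrak{F}$, which is absurd. Hence $\mathfrak{H}$ is
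irreducible.

The conditions that $H^1(\cI_{X,\Q{5}}(3))=0$ and that $\cI_{X,\Q{5}}(3)$ be globally
generated together define an open subset of $\mathfrak{H}$. By Fact \ref{typeO}.c this subset
is not empty and consists of degeneracy loci. It is dense because $\mathfrak{H}$ is
irreducible.
\qed

\bigskip\noindent
2020 {\em Mathematics Subject Classification}. 14M07, 14F35, 14M17, 14N05, 14C05, 14J28,
58E05.

\noindent
{\em Key words and phrases}. Barth--Larsen theorem; dual variety; low codimension; Morse
theory; quadric; scroll; spinor variety.

\end{document}
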